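\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\low}{{\rm low}}

\begin{document}

\title[Growth of Sobolev norms for the Zakharov system]{Unbounded Orbits and Energy Transfer for the Zakharov System on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove lower bounds for the growth of Sobolev norms for the one-dimensional periodic Zakharov system. The first part concerns the resonant values of the dispersion coefficient $\alpha$, which include $\alpha=1$. We show that a generic solution is unbounded, at a polynomial rate, in a range of spaces above the energy level. The range contains $H^s\times H^{s-1/2}\times H^{s-3/2}$ for $1\le s<3/2$. In $H^1\times H^1\times L^2$ the growth exponent equals one, which matches the known upper bound. In the second part $\alpha$ is any positive rational number. For every $s>1$ we construct smooth solutions which start arbitrarily small in $H^s\times H^{s-1}\times H^{s-2}$ and become arbitrarily large in polynomial time. They move a fixed fraction of their energy from frequency $L$ to frequency $L^2$.
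\end{abstract}

\maketitle

\section{Introduction}

The coupling of Langmuir oscillations to ion sound waves in a plasma is modelled by the system of Zakharov, \cite{Z}. On the circle $\T=\R/2\pi\Z$ it reads
\begin{equation}\label{eq:zak}
\left\{
\begin{array}{l}
iu_t+\alpha u_{xx}=nu,\\
n_{tt}-n_{xx}=(|u|^2)_{xx},\\
(u,n,n_t)|_{t=0}\in H^{s_0}(\T)\times H^{s_1}(\T)\times H^{s_1-1}(\T),
\end{array}
\right.
\end{equation}
where $u$ is complex, $n$ is real, and $\alpha>0$. The mean of $n$ is an affine function of time which can be gauged away, and we always take it to be zero. The mass $\int|u|^2$ and the energy
$$
\int_\T\alpha|u_x|^2+\tfrac12n^2+\tfrac12(\partial_x^{-1}n_t)^2+n|u|^2\,dx
$$
are conserved. Together they bound the solution for all times at the level $(s_0,s_1)=(1,0)$.

Well-posedness of \eqref{eq:zak} is due to Bourgain, \cite{B1}, and Takaoka, \cite{T}. Takaoka also found that the case $\frac1\alpha\in\N$, in which there are three-wave resonances, differs from the others. Erdo\u{g}an and Tzirakis, \cite{ET}, proved that the nonlinear part of the solution is smoother than the data, and deduced that the norms above the energy level grow at most polynomially. For upper bounds in other geometries see \cite{CS,GP,K}. These results do not say whether any growth takes place. The question of lower bounds was raised for the planar system in \cite{CS}, and it is the analogue of a well-known problem of Bourgain for the nonlinear Schr\"odinger equation (NLS), \cite{B2}. The norm inflation of \cite{Gr} is a different phenomenon, which occurs in short time and outside the well-posedness range.

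For other equations there are two types of lower bounds. The first is arbitrarily large growth from small data in finite time. It was proved for the cubic NLS on $\T^2$ in \cite{CKSTT}, and in polynomial time, for the growth factor, in \cite{GK}. For energy transfer in one dimension see \cite{GPT,Gi,MM,LMMT}. The second is the existence of unbounded orbits. These are known for modified NLS equations, \cite{H}, for NLS on $\R\times\T^d$, \cite{HPTV}, and for the cubic Szeg\H{o} equation, where they are generic, \cite{GG}. Infinite cascades for the cubic half-wave equation and for the cubic NLS on $\T^2$ are the subject of the recent preprints \cite{C1,C2}. To our knowledge no result of either type was available for \eqref{eq:zak}. We prove one of each.

In the first part of the paper we take $\frac1\alpha\in\N$. We show that generic solutions grow polynomially along a sequence of times in a range of spaces $H^{s_0}\times H^{s_1}\times H^{s_1-1}$ above the energy level, see Theorem~\ref{thm:main1} and Theorem~\ref{thm:main2}. Thus the polynomial bounds of \cite{ET} cannot be replaced by subpolynomial ones, and at $(s_0,s_1)=(1,1)$ their exponent is optimal. The mechanism is the classical Langmuir decay, in which a Langmuir wave is scattered backwards and emits a sound wave. We use differentiation by parts, as in \cite{BIT,ET}, to show that high frequencies obey a chain of such decays \emph{on top of an arbitrary solution}, about which we know only an upper bound. To reach and cross the line $s_1=s_0-\frac12$, each Langmuir quantum has to emit many sound quanta. For this we use a constant flux solution of the chain and prove that it is stable up to polynomial losses. The passage from instability near a dense set to generic unbounded orbits is the Baire category argument used in \cite{H,GG}.

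In the second part we consider the energy scale $s_1=s_0-1$, on which growth requires a transfer of energy to higher frequencies. For every rational $\alpha$ and every $s_0>1$ we prove the analogue of the theorem of \cite{CKSTT}, in polynomial time and with data that are small in a stronger norm than the one that grows, see Corollary~\ref{cor:inst}. The mechanism here is a parametric instability. Two Langmuir waves of frequency about $L$ beat with time frequency about $L^2$, and they amplify two counterpropagating sound waves of frequency about $L^2$. The nonlinear frequency shifts are as large as the growth rate, and we choose the two waves so that these shifts cancel.

The two parts are complementary. The growth in the first part comes from an exchange between $u$ and $n$ at comparable frequencies. The second part is a true forward transfer, but it is a finite time statement. We do not prove that there is a single unbounded orbit on the scale $s_1=s_0-1$, or one with $C^\infty$ data.

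\subsection{Notation}
We write $A\les B$ or $A=O(B)$ if $|A|\le CB$, and $A\sim B$ if $A\les B\les A$. We set $\la x\ra=1+|x|$ and $d=(-\partial_x^2)^{1/2}$. The Fourier coefficients of $u$ are $u_k$, and $\|u\|_{H^s}=\|\la k\ra^su_k\|_{\ell^2}$. The subspace of mean-zero functions is $\dot H^s$. A norm without a subscript is an $\ell^2$ norm. Indices $j,j'$ always run over nonzero integers, and $\sigma,\sigma'$ over the signs $\pm$.

\section{Statement of Results}

\subsection{Unbounded Orbits}
In terms of $w=n+id^{-1}n_t$ the system is
\begin{equation}\label{eq:zak1}
iu_t+\alpha u_{xx}=({\rm Re}\,w)u,\qquad iw_t=dw+d|u|^2.
\end{equation}
We work in $\cH^{s_0,s_1}=H^{s_0}\times\dot H^{s_1}$, whose norm is equivalent to that of $(u,n,n_t)$ in $H^{s_0}\times H^{s_1}\times H^{s_1-1}$. We use the following known facts, see \cite{T} and \cite[Theorems 2.2--2.4, Corollary 2.5]{ET}.

\medskip
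\noindent{\bf Theorem A.} {\it Let $\alpha>0$, $s_0\ge1$ and $s_0-1\le s_1\le s_0$. Then \eqref{eq:zak1} is globally well-posed in $\cH^{s_0,s_1}$, and the norm of each solution grows at most polynomially. In particular smooth data give global smooth solutions. If $\frac1\alpha\in\N$, then every solution with data in $\cH^{1,0}$ satisfies $\|w(t)-e^{-itd}w(0)\|_{H^1}\les\la t\ra^\beta$ for all $\beta>1$.}
\medskip

\begin{defin}
We say that solutions \emph{generically grow with exponent $\gamma$} in $\cH^{s_0,s_1}$ if
$$
\limsup_{t\to+\infty}\,t^{-\gamma}\|(u,w)(t)\|_{\cH^{s_0,s_1}}=\infty
$$
for all data in a dense $G_\delta$ subset of $\cH^{s_0,s_1}$.
\end{defin}

\begin{theorem}\label{thm:main1}
Let $\frac1\alpha\in\N$, $1\le s_0<2$ and $\max(s_0-\frac12,2s_0-2)<s_1\le s_0$. Set
$$
\mu=\min(1,s_1),\qquad\nu=2s_0-1-s_1,
$$
so that $0\le\nu<\mu$. Then solutions generically grow in $\cH^{s_0,s_1}$ with every exponent $\gamma<\frac{\mu-\nu}{\mu+\nu}$.
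\end{theorem}

For example, in $\cH^{s,s}$ with $1\le s<2$ every $\gamma<\frac{2-s}s$ is allowed. The exponent in Theorem~\ref{thm:main1} vanishes on the line $s_1=s_0-\frac12$, where the two equations share the loss of derivative equally. The next theorem covers a neighborhood of this line. We have not tried to optimize its constant.

\begin{theorem}\label{thm:main2}
Let $\frac1\alpha\in\N$, $1\le s_0<\frac32$ and $\gamma=10^{-4}(\frac32-s_0)$. If $s_0-\frac12-\gamma\le s_1\le s_0$, then solutions generically grow with exponent $\gamma$ in $\cH^{s_0,s_1}$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $\frac1\alpha\in\N$. For all data in a dense $G_\delta$ subset of $\cH^{1,1}$,
$$
\limsup_{t\to+\infty}\frac{\log\|w(t)\|_{H^1}}{\log t}=1.
$$
\end{corollary}
\begin{proof}
The upper bound is in Theorem A. For the lower bound apply Theorem~\ref{thm:main1} with $\mu=1$, $\nu=0$ and a sequence $\gamma\uparrow1$, and recall that $\|u(t)\|_{H^1}$ is bounded.
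\end{proof}

Since the linear flow is unitary, the nonlinear part of $w$ grows at the same rate. This contrasts with the damped system, for which the smoothing estimates of \cite{ET} are uniform in time.

\subsection{Transfer of Energy to High Frequencies}

\begin{theorem}\label{thm:transfer}
Let $\alpha>0$ be rational and let $r>1$. Let $L$ be a sufficiently large multiple of $5$ such that $\alpha L/5\in\N$, and put $J_\pm=L\pm\frac25\alpha L^2$. There are positive numbers $A\sim L^{-r}$, $B\sim L^{2-2r}$ and $T\les L^{2r+2}\log L$ such that the solution of \eqref{eq:zak1} with
$$
u(0)=A\big(3e^{6iLx/5}+e^{-4iLx/5}\big),\qquad w(0)=B\big(e^{iJ_+x}+ie^{iJ_-x}\big)
$$
satisfies
$$
|w_{J_+}(T)|+|w_{J_-}(T)|\gtrsim L^{1-r}.
$$
The implicit constants depend only on $\alpha$ and $r$.
\end{theorem}

The energy of this solution is comparable to $L^{2-2r}$. The share carried by the modes $J_\pm$ tends to zero at time $0$ as $L\to\infty$, and it is bounded below at time $T$.

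\begin{corollary}\label{cor:inst}
Let $\alpha>0$ be rational, $s>1$ and $1\le S<2s-1$. There is a constant $C$ such that for every $K\ge2$ there is a smooth solution of \eqref{eq:zak1} and a time $0<T\le K^C$ with
$$
\|(u,w)(0)\|_{\cH^{S,S-1}}\le K^{-1},\qquad\|(u,w)(T)\|_{\cH^{s,s-1}}\ge K.
$$
In particular the zero solution is Lyapunov unstable in $\cH^{s,s-1}$ for every $s>1$.
\end{corollary}
\begin{proof}
Fix $r$ with $S<r<2s-1$. In Theorem~\ref{thm:transfer} the norm of the data is $\les L^{S-r}+L^{2(S-r)}$, while $\|w(T)\|_{H^{s-1}}\gtrsim L^{2(s-1)+1-r}=L^{2s-1-r}$. Take $L$ comparable to a large power of $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1} and Theorem~\ref{thm:main2}}

Let $v_k=e^{i\alpha k^2t}u_k$ and $z_j=e^{i|j|t}w_j$, and write $z_j^+=z_j$, $z_j^-=\ol{z_{-j}}$. With
$$
\Phi_\sigma(k,l)=\alpha(k^2-l^2)-\sigma|k-l|,
$$
the system \eqref{eq:zak1} becomes
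\begin{align}
i\dot v_k&=\frac12\sum_\sigma\sum_{l\ne k}e^{it\Phi_\sigma(k,l)}z^\sigma_{k-l}v_l,\label{eq:v}\\
i\dot z^\sigma_j&=\sigma|j|\sum_{k-l=j}e^{-it\Phi_\sigma(k,l)}v_k\ol{v_l}.\label{eq:z}
\end{align}
Note that $\|\dot v\|=\|nu\|_{L^2}$ and $\|\dot z\|=\|\partial_x|u|^2\|_{L^2}$. Hence, by the conservation laws, for data in a bounded subset of $\cH^{1,0}$ and for all times,
\begin{equation}\label{apriori}
\|\la k\ra v\|+\|v\|_{\ell^1}+\|z\|+\|\dot v\|+\|\dot z\|\les1.
\end{equation}

Until Section~\ref{sec:transfer} we take $\alpha=1/q$ with $q\in\N$. Then
$$
\Phi_\sigma(k,l)=\alpha(k-l)\big(k+l-\sigma q\,{\rm sign}(k-l)\big),
$$
and so
\begin{equation}\label{phi}
\Phi_\sigma(k,l)=0\qquad\text{or}\qquad|\Phi_\sigma(k,l)|\sim|k-l|\la k+l\ra.
\end{equation}
For a large integer $N$ and $|m|\le N/(2q)$ define
$$
k_m=(-1)^m(N+mq),\qquad j_m=k_m-k_{m-1}=(-1)^m\big(2N+(2m-1)q\big).
$$
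The resonant terms in the equation of $v_{k_m}$ are exactly $(\sigma,l)=(+,k_{m-1})$ and $(-,k_{m+1})$. The only resonant term in the equation of $z_{j_m}$ is $(k,l)=(k_m,k_{m-1})$. The first proposition bounds all the other terms.

\begin{prop}\label{prop:chain}
Consider a smooth solution satisfying \eqref{apriori}. Let $N$ be large, $T\ge1$, and
$$
U=\sup_{0\le t\le T}\|v(t)\|_{\ell^2(|k|\ge N/16)},\qquad W=\sup_{0\le t\le T}\|z(t)\|_{\ell^2(|j|\ge N/16)}.
$$
Then for $|m|\le N/(4q)$ and $0\le t\le T$,
\begin{align}
v_{k_m}(t)-v_{k_m}(0)&=-\frac i2\int_0^t\big(z_{j_m}v_{k_{m-1}}+\ol{z_{j_{m+1}}}v_{k_{m+1}}\big)+O\Big(\frac{TU}N+\frac{TW}{N^2}\Big),\label{chainv}\\
z_{j_m}(t)-z_{j_m}(0)&=-i|j_m|\int_0^tv_{k_m}\ol{v_{k_{m-1}}}+O\Big(\frac{T(U+W)}N\Big).\label{chainz}
\end{align}
\end{prop}

After a normalization, the main terms form the lattice system
$$
a'=\mathcal J(b)a,\quad b_m'=a_m\ol{a_{m-1}},\qquad\text{where }(\mathcal J(b)a)_m=\tfrac12\big(\ol{b_{m+1}}a_{m+1}-b_ma_{m-1}\big).
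$$
It has the solution $a_m=1$, $b_m=\tau$, in which a constant flux of Langmuir quanta makes the sound waves grow linearly in the time $\tau$. The second proposition localizes this solution. Fix a smooth function $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$.

\begin{prop}\label{prop:flux}
Let $R$ be large, $\tau_0=R^{1/100}$ and $\chi_m=\chi(m/R)$. Let $a_m,b_m$, $|m|\le R^3+1$, be $C^1$ functions on $[0,\tau_0]$ with $a_m(0)=\chi_m$, $b_m(0)=0$ and $\|a\|+\|b\|\les R$. Suppose that for $|m|\le R^3$,
$$
a_m'=(\mathcal J(b)a)_m+O(R^{-10}),\qquad b_m'=a_m\ol{a_{m-1}}+O(R^{-10}).
$$
Then $\|b(\tau_0)-\tau_0\chi^2\|_{\ell^2(|m|\le2R)}\le1$.
\end{prop}

We prove these propositions in the next two sections, and now deduce the theorems. We may assume $\gamma>0$. For $C\in\N$, the set of data for which
\begin{equation}\label{hyp}
\|(u,w)(t)\|_{\cH^{s_0,s_1}}\le C\la t\ra^\gamma\qquad\text{for all }t\ge0
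\end{equation}
is closed by Theorem A. By Baire's theorem it suffices to show that it has empty interior. Suppose instead that \eqref{hyp} holds on a ball in $\cH^{s_0,s_1}$. We may assume that the center is a pair of trigonometric polynomials. We perturb its $u$ component by a trigonometric polynomial supported on the frequencies $k_m$, with $N$ much larger than the degree of the center. The resulting solution is smooth, it has $z_{j_m}(0)=0$, and it satisfies \eqref{apriori} uniformly in $N$. By \eqref{hyp},
\begin{equation}\label{UW}
U\les T^\gamma N^{-s_0},\qquad W\les T^\gamma N^{-s_1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The perturbation is $v_{k_0}(0)=v_{k_{-1}}(0)=A:=\delta N^{-s_0}$, with $\delta>0$ fixed and small enough that the data lie in the ball. By the assumption on $\gamma$ we can choose $T=N^\kappa$ with
$$
\kappa(1-\gamma)>\nu,\qquad c:=\mu-\kappa(1+\gamma)>0.
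$$
By \eqref{UW} we have $TW\les N^{-c}$. Since $s_1\ge s_0-1$, the error in \eqref{chainv} is $O(N^{-c}A)$. Let
$$
X_i=\max_{|m|\le i}\,\sup_{0\le t\le T}|v_{k_m}(t)-v_{k_m}(0)|.
$$
Then \eqref{chainv} gives $X_i\les N^{-c}(A+X_{i+1})$. Also $X_i\les U\les NA$. A bounded number of iterations yields $X_1=o(A)$ as $N\to\infty$.

Next, $\kappa\gamma=\kappa(1+\gamma)-\kappa<1-\nu$, and $1-2s_0=-\nu-s_1$. Therefore
$$
(U+W)/N\les N^{\kappa\gamma-s_1-1}=o(NA^2).
$$
Now \eqref{chainz} gives $W\ge|z_{j_0}(T)|\gtrsim TNA^2\sim N^{\kappa-\nu-s_1}$. For large $N$ this contradicts \eqref{UW}, because $\kappa-\nu>\kappa\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $R=N^{400\gamma}$. Then $\tau_0=N^{4\gamma}$, $N^{s_0-3/2}=R^{-25}$ and $R^{50}\le N$. The perturbation is
$$
v_{k_m}(0)=A\chi_m,\qquad A=N^{-s_0}R^{-1/2}\tau_0^{-1/4}.
$$
Its $H^{s_0}$ norm is $O(\tau_0^{-1/4})$, so the data lie in the ball for large $N$. Define
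$$
\tau=\sqrt{2N}A\,t,\qquad v_{k_m}(t)=A\,a_m(\tau),\qquad z_{j_m}(t)=-i\sqrt{2N}A\,b_m(\tau),
$$
and let $T$ be the time at which $\tau=\tau_0$. Then $1\le T\le N^{s_0-1/2}R=NR^{-24}$. From \eqref{UW} and $s_1\ge s_0-\frac12-\gamma$ we obtain
\begin{equation}\label{absize}
\|a\|\le\frac UA\les\tau_0^{1/2}R^{1/2},\qquad\|b\|\le\frac W{\sqrt{2N}A}\les\tau_0^{3/4}R^{1/2}.
\end{equation}
Both bounds are $O(R)$. Hence Proposition~\ref{prop:chain} gives, for $|m|\le R^3+1$,
$$
a_m=\tilde a_m+O(R^{-23}),\qquad b_m=\tilde b_m+O(R^{-23}),
$$
where
$$
\tilde a_m=\chi_m+\int_0^\tau(\mathcal J(b)a)_m,\qquad\tilde b_m=\frac{|j_m|}{2N}\int_0^\tau a_m\ol{a_{m-1}}.
$$
Since $|j_m|/2N=1+O(R^3/N)$, the functions $\tilde a,\tilde b$ satisfy the hypotheses of Proposition~\ref{prop:flux}. It follows that $\|b(\tau_0)\|\gtrsim\tau_0R^{1/2}$. This contradicts \eqref{absize} for large $N$.
\end{proof}

\section{Proof of Proposition~\ref{prop:chain}}

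Let $E=U/N+W/N^2$. We start with \eqref{chainv}, and first remove the interactions with low frequencies of $u$. For $|k|\ge N/4$ and $|l|\le|k|/2$ we have $|\Phi_\sigma(k,l)|\sim k^2$. For such $k$ put
$$
V_k=v_k+h_k,\qquad h_k=\frac12\sum_\sigma\sum_{|l|\le|k|/2}\frac{e^{it\Phi_\sigma(k,l)}}{\Phi_\sigma(k,l)}z^\sigma_{k-l}v_l.
$$
By Young's inequality and \eqref{apriori}, $\|h\|\les W/N^2$. By \eqref{eq:v},
\begin{equation}\label{eq:V}
i\dot V_k=\frac12\sum_\sigma\sum_{|l|>|k|/2}e^{it\Phi_\sigma}z^\sigma_{k-l}v_l+\frac i2\sum_\sigma\sum_{|l|\le|k|/2}\frac{e^{it\Phi_\sigma}}{\Phi_\sigma}\partial_t(z^\sigma_{k-l}v_l),
\end{equation}
where the term $l=k$ is omitted. If $|j|\ge N/8$, then in each term of \eqref{eq:z} one of the two frequencies is at least $N/16$, and so $|\dot z_j^\sigma|\les|j|U$. Thus the second sum in \eqref{eq:V} is bounded by
$$
k^{-2}\big(|k|U\|v\|_{\ell^1}+W\|\dot v\|\big)\les E.
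$$
The first sum is $O(U)$ by Cauchy--Schwarz. In particular
\begin{equation}\label{Vsize}
|V_k|+|\dot V_k|\les NE\qquad\text{for }|k|\ge N/4.
\end{equation}

Now let $k=k_m$. The first sum in \eqref{eq:V} involves only $|l|>N/4$, and it contains the two resonant terms. In its other terms we replace $v_l$ by $V_l$, at the cost $O(\|z\|\|h\|)=O(E)$. By \eqref{phi}, the nonzero phases satisfy
$$
\frac1{|\Phi_\sigma(k,l)|}\les\frac1N\Big(\frac1{|k-l|}+\frac1{\la k+l\ra}\Big),
$$
and the right side has $\ell^2_l$ norm $O(1/N)$. We integrate these terms by parts in time. By Cauchy--Schwarz, \eqref{apriori} and \eqref{Vsize}, the boundary terms and the new integrand are bounded by
$$
N^{-1}(\|z\|+\|\dot z\|)\sup_{|l|>N/4}(|V_l|+|\dot V_l|)\les E.
$$
Since $V_k-v_k=O(E)$, this proves \eqref{chainv}.

For \eqref{chainz} let $j=j_m$, so that $N\le|j|\le3N$. We integrate the nonresonant terms of \eqref{eq:z} by parts. By \eqref{phi}, the boundary terms and the new integrand are bounded by
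$$
\sum_{k-l=j}\frac{|v_k||v_l|+|\dot v_k||v_l|+|v_k||\dot v_l|}{\la k+l\ra}.
$$
By \eqref{eq:v} and Cauchy--Schwarz, $|\dot v_k|\les U+W$ for $|k|\ge N/8$. Hence the terms with $|k|,|l|\ge|j|/4$ contribute $O((U+W)U)$, and $U\les1/N$ by \eqref{apriori}. In the other terms $\la k+l\ra\gtrsim N$ and one of the frequencies is at least $3N/4$. They contribute
$$
\les N^{-1}\big((U+W)\|v\|_{\ell^1}+U\|\dot v\|\big)\les(U+W)/N.
$$
This proves \eqref{chainz}.\qed

\section{Proof of Proposition~\ref{prop:flux}}

A direct use of Gronwall's inequality loses a factor exponential in $\tau_0$. We avoid this by estimating an approximation to the time derivative of the perturbation. Write $a=\chi+f$ and $b=\tau\chi^2+g$. Let $\omega_m=\max(0,1-|m|/R^3)$, and set
$$
F=\|\omega f\|,\qquad G=\|g\|_{\ell^2(|m|\le2R)}.
$$
Define
$$
(Df)_m=\tfrac12(f_{m+1}-f_{m-1}),\qquad y_m=\tfrac12\chi_m(\ol{g_{m+1}}-g_m),\qquad h=\tau\chi^2Df+y,
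$$
and $H=\|h\|+\|y\|$. The sequences $y$ and $h$ are supported in $|m|\le R$, and $F,G,H$ vanish at $\tau=0$.

We work on an interval $[0,\tau_1]\subset[0,\tau_0]$ on which $F+G\le R^{-1/4}$. Put $\rho=\tau_0R^{-1/2}$. In this section $O(\rho)$ denotes a sequence of $\ell^2$ norm $\les\rho$. Terms that are quadratic in $(f,g)$ and located in $|m|\le2R$ are $O(\rho)$. Since $|\chi_{m+1}-\chi_m|\les1/R$, we have
$$
\mathcal J(\tau\chi^2)\chi=O(\rho),\qquad\mathcal J(g)\chi=y+O(\rho),\qquad\mathcal J(\tau\chi^2)f=\tau\chi^2Df+O(\rho).
$$
Consequently
\begin{align}
f'&=\mathcal J(b)f+y+O(\rho)&&\text{on }|m|\le R^3,\label{f1}\\
f'&=h+O(\rho)&&\text{on }|m|\le R+1,\label{f2}\\
g_m'&=\chi_m(f_m+\ol{f_{m-1}})+O(\rho)&&\text{on }|m|\le2R.\label{g1}
\end{align}
The operator $\mathcal J(b)$ is skew-adjoint, and $\|[\omega,\mathcal J(b)]f\|\les R^{-3}\|b\|\|f\|\les R^{-1}$. Therefore \eqref{f1} and \eqref{g1} give
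\begin{equation}\label{FG}
F'\le H+C\rho,\qquad G'\les F+\rho.
\end{equation}

When we differentiate $y$ using \eqref{g1}, the terms containing $f_m$ cancel up to $O(\rho)$. Together with \eqref{f2} this gives
$$
y'=\chi^2\ol{Df}+O(\rho),\qquad h'=\tau\chi^2Dh+2\,{\rm Re}(\chi^2Df)+O(\tau_0\rho).
$$
The operator $D$ is skew-adjoint, so $|{\rm Re}\la\chi^2Dh,h\ra|\les R^{-1}\|h\|^2$. Hence
\begin{equation}\label{Hprime}
H'\le3\|\chi^2Df\|+C\tau_0R^{-1}H+C\tau_0\rho.
\end{equation}
For $\tau\le1$ we use $\|\chi^2Df\|\les F$. Then \eqref{FG} and \eqref{Hprime} yield $F+H\les\tau_0\rho$. For $\tau\ge1$ we use the identity $\chi^2Df=(h-y)/\tau$, which gives
$$
H'\le\Big(\frac3\tau+\frac{C\tau_0}R\Big)H+C\tau_0\rho.
$$
Since $\tau_0^2\le R$, we obtain $H\les\tau_0^4\rho$. By \eqref{FG},
$$
F+G\les\tau_0^6\rho=R^{7/100-1/2}.
$$
For large $R$ this is strictly smaller than $R^{-1/4}$. By continuity we can take $\tau_1=\tau_0$, and the proposition follows.\qed

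\section{Transfer of Energy to High Frequencies}\label{sec:transfer}

In this section we prove Theorem~\ref{thm:transfer}. By uniqueness, the property that $u$ has frequencies in $L(\Z+\frac15)$ and $w$ has frequencies in $L\Z$ is preserved by the flow. We write the solution as
$$
\big(L^{1/2}u(Lx,Lt),\,Lw(Lx,Lt)\big).
$$
The new pair $(u,w)$ solves \eqref{eq:zak1}, and hence \eqref{eq:v}, \eqref{eq:z}, with $\alpha$ replaced by $\Lambda=\alpha L\in5\N$. The indices of $v$ now run over $\Z+\frac15$. Since $k+l\in\Z+\frac25$, all phases are integers and
\begin{equation}\label{phi2}
|\Phi_\sigma(k,l)|\sim\Lambda|k-l|\la k+l\ra\qquad\text{for }k\ne l.
\end{equation}
Set
$$
p=\tfrac65,\qquad p'=-\tfrac45,\qquad j_\pm=1\pm\tfrac25\Lambda.
$$
These frequencies form a four-wave resonance:
$$
j_++j_-=p-p',\qquad|j_+|+|j_-|=\Lambda(p^2-p'^2).
$$
We also set
$$
\eps=\Lambda^{-r-1/2},\qquad\varrho=\Lambda^{1/2}\eps,\qquad\lambda=\tfrac52\eps^2\Lambda^{-2},\qquad\delta=\min(1,r-1),
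$$
so that $\Lambda\varrho\le\Lambda^{-\delta}$. The nonzero initial coefficients are
$$
v_p=3\eps,\qquad v_{p'}=\eps,\qquad z_{j_+}=\Lambda\varrho^2,\qquad z_{j_-}=i\Lambda\varrho^2.
$$
Undoing the scaling, Theorem~\ref{thm:transfer} is the assertion that
\begin{equation}\label{goal}
|z_{j_+}(t_*)|+|z_{j_-}(t_*)|\gtrsim\varrho\qquad\text{for some }t_*\les\lambda^{-1}\log\Lambda.
\end{equation}

The mass is $\|v\|^2=10\eps^2$ and the energy is $O(\Lambda\eps^2)$. Therefore, for all times,
\begin{equation}\label{apriori2}
\|\la k\ra v\|+\|v\|_{\ell^1}\les\eps,\qquad\|z\|\les\varrho,\qquad\|\dot v\|\les\eps\|z\|,\qquad\|\dot z\|\les\eps^2.
\end{equation}
We write $\|z\|_\low$ for the $\ell^2$ norm over $|j|<\Lambda/10$. We need the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:sums}
For sequences $z$ on $\Z\setminus\{0\}$ and $f,g$ on $\Z+\frac15$ we have
\begin{align*}
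{\rm a)}\quad&\Big\|\sum_j\frac{|z_j|}{|j|\la2k-j\ra}\Big\|_{\ell^2_k}\les\|z\|_\low+\Lambda^{-1+\delta/2}\|z\|,\\
{\rm b)}\quad&\Big\|\sum_{l,l'}\Big(\frac1{\la2l-j\ra}+\frac1{\la2l'+j\ra}\Big)|z_{j-l+l'}f_lg_{l'}|\Big\|_{\ell^2_j}\les\|z\|\min\big(\|f\|_{\ell^1}\|g\|,\|f\|\|g\|_{\ell^1}\big),\\
{\rm c)}\quad&\sum_{l\ne l'}\frac{|f_lg_{l'}|}{|l-l'|\la l+l'\ra}\les\|f\|\|g\|.
\end{align*}
\end{lemma}

We also record the structure of the four-wave resonances. Suppose that $l\ne l'$ and
\begin{equation}\label{res}
j+j'=l-l',\qquad\sigma|j|+\sigma'|j'|=\Lambda(l^2-l'^2).
\end{equation}
The last expression has modulus at least $\frac25\Lambda|j+j'|$. Hence $\sigma=\sigma'$, $jj'<0$ and $|j-j'|=\Lambda|l^2-l'^2|$. So \eqref{res} has at most two solutions for given $l,l'$, and they satisfy
\begin{equation}\label{res2}
|j|\sim|j'|\sim\Lambda|l-l'|\la l+l'\ra\gg|l|+|l'|,\qquad|j|,|j'|\ge\Lambda/10.
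\end{equation}

Define
$$
M_1(k,l)=\frac1{\Lambda^2(k+l)^2-1},\qquad M_2(j,l,l')=\frac{|j|}2\Big(\frac1{\Phi_+(l,l-j)}-\frac1{\Phi_+(l'+j,l')}\Big).
$$
By \eqref{phi2}, $|M_1|\les\Lambda^{-2}$ and
\begin{equation}\label{M2}
|M_2|\les\frac1\Lambda\Big(\frac1{\la2l-j\ra}+\frac1{\la2l'+j\ra}\Big).
\end{equation}
Moreover, if $|l|,|l'|\le|j|/4$, then
\begin{equation}\label{M2b}
M_2=-\frac1{\Lambda|j|}\Big(1+O\Big(\frac{\la l\ra+\la l'\ra}{|j|}\Big)\Big).
\end{equation}

\begin{prop}\label{prop:nf}
Consider a time interval on which $\|z\|_\low\le\varrho/\Lambda$. There are sequences $V,Z$ with
$$
\|V-v\|\les\Lambda^{-5/2}\eps,\qquad\|Z-z\|\les\Lambda^{-2}\varrho^2,
$$
which satisfy
$$
i\dot V_k=\omega_kV_k+Q_k+E_k,\qquad i\dot Z_j=\omega_j'Z_j+Q_j'+E_j'.
$$
Here $\omega_k,\omega_j'$ are the real numbers
$$
\omega_k=\sum_{l\ne k}M_1(k,l)|v_l|^2+\frac14\sum_{\sigma,j}\frac{|z_j^\sigma|^2}{\Phi_\sigma(k,k-j)},\qquad\omega_j'=\sum_lM_2(j,l,l)|v_l|^2,
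$$
and
$$
Q_j'=\sum M_2(j,l,l')\,\ol{z_{j'}}\,v_l\ol{v_{l'}},
$$
where the sum is over the $(j',l,l')$ with $l\ne l'$ that solve \eqref{res} with $\sigma=\sigma'=+$. The other terms obey
\begin{gather*}
\|Q\|\les\lambda\eps\|z\|^2/\varrho^2,\qquad\|E\|\les\Lambda^{-\delta/2}\lambda\eps,\\
\|E'\|\les\lambda\big(\varrho^2+\Lambda^{-\delta}\|z\|\big),\qquad\|E'\|_\low\les\lambda\varrho^2.
\end{gather*}
\end{prop}

\begin{proof}
We differentiate by parts twice. The first step is that of \cite[Section 3]{ET}. Let
$$
B_k=\frac12\sum_{\sigma,\,l\ne k}\frac{e^{it\Phi_\sigma(k,l)}}{\Phi_\sigma(k,l)}z^\sigma_{k-l}v_l,\qquad B_j'=|j|\sum_{k-l=j}\frac{e^{-it\Phi_+(k,l)}}{\Phi_+(k,l)}v_k\ol{v_l}.
$$
Substituting \eqref{eq:v} and \eqref{eq:z} in the time derivatives of $B$ and $B'$, we find
$$
i\partial_t(v+B)=R_1+R_2,\qquad i\partial_t(z-B')=R_3,
$$
where
\begin{align*}
(R_1)_k&=\sum_{k_1+l-l'=k,\ l\ne l'}M_1(k,k_1)e^{it\Lambda(k^2-k_1^2-l^2+l'^2)}v_l\ol{v_{l'}}v_{k_1},\\
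(R_2)_k&=\frac14\sum_{\sigma,\sigma'}\sum_{j+j'+l=k}\frac{e^{it(\Lambda(k^2-l^2)-\sigma|j|-\sigma'|j'|)}}{\Phi_\sigma(k,k-j)}z^\sigma_jz^{\sigma'}_{j'}v_l,\\
(R_3)_j&=\sum_\sigma\sum_{j'+l-l'=j}M_2(j,l,l')e^{it(|j|-\sigma|j'|-\Lambda(l^2-l'^2))}z^\sigma_{j'}v_l\ol{v_{l'}}.
\end{align*}

We first collect the terms with zero phase. In $R_1$ they have $l=k$, $l'=k_1$, and they give the first part of $\omega_kv_k$. In $R_2$ those with $l=k$ have $j'=-j$, $\sigma'=-\sigma$, and they give the second part of $\omega_kv_k$. Let $Q_k$ be the sum of those with $l\ne k$. By \eqref{res2} and \eqref{phi2} their coefficients are $O(\Lambda^{-3}|k-l|^{-2}\la k+l\ra^{-2})$. Part c) of Lemma~\ref{lem:sums} and duality give $\|Q\|\les\Lambda^{-3}\|z\|^2\eps$, which is the stated bound. In $R_3$ the terms with zero phase and $l=l'$ give $\omega_j'z_j$. Those with $l\ne l'$ have $\sigma=-$, and they give $Q_j'$ after replacing $j'$ by $-j'$.

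Every other term has a phase $\Psi$ with $|\Psi|\ge1$. We differentiate these terms by parts, and define $V$ and $Z$ by adding the boundary terms to $v+B$ and $z-B'$. The boundary terms are the same sums divided by $\Psi$. The remainders are the same sums divided by $\Psi$, with one factor differentiated in time.

Consider the $v$ equation. By Young's inequality and \eqref{apriori2}, $R_1$ produces a boundary term of norm $\les\Lambda^{-2}\eps^3$ and a remainder of norm $\les\Lambda^{-2}\eps^3\varrho$. In $R_2$ we apply Cauchy--Schwarz to the last two factors, and part a) of Lemma~\ref{lem:sums} to the first. The right side of part a) is $\les\Lambda^{-1+\delta/2}\varrho$ for $z$, and $\les\eps^2$ for $\dot z$. Thus the boundary term has norm $\les\Lambda^{-2+\delta/2}\varrho^2\eps$. In the same way, $\|B\|\les\Lambda^{-2+\delta/2}\varrho\eps$. Since $\varrho\le\Lambda^{-1}$, the bound for $V-v$ follows. The remainder, with the derivative on the first, second or third factor, has norm
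$$
\les\Lambda^{-1}\eps^3\varrho+\Lambda^{-2+\delta/2}\eps^3\varrho+\Lambda^{-2+\delta/2}\eps\varrho^3\les\Lambda^{\delta/2}(\Lambda\varrho)\lambda\eps\le\Lambda^{-\delta/2}\lambda\eps.
$$
Finally $|\omega_k|\les\eps^2$, so replacing $\omega_kv_k$ by $\omega_kV_k$ costs $O(\Lambda^{-1/2}\lambda\eps)$. This proves the bound for $E$.

Consider the $z$ equation. We have $\|B'\|\les\Lambda^{-1}\eps^2=\Lambda^{-2}\varrho^2$. By \eqref{M2} and part b) of Lemma~\ref{lem:sums}, the second boundary term has norm $\les\Lambda^{-1}\eps^2\varrho$, and the remainder has norm
\begin{equation}\label{rem}
\les\Lambda^{-1}\big(\eps^2\|\dot z\|+\eps\|z\|\|\dot v\|\big)\les\lambda\big(\varrho^2+\Lambda\varrho\|z\|\big).
\end{equation}
Now restrict to $|j|<\Lambda/10$. If $l\ne l'$, then
$$
|\Psi|\ge\tfrac25\Lambda|l-l'|-2|j|-|l-l'|\gtrsim\Lambda,
$$
so \eqref{rem} improves by a factor $\Lambda^{-1}$. If $l=l'$, then $j'=j$, and in \eqref{rem} we can replace $\|z\|$ by $\|z\|_\low\le\varrho/\Lambda$. In both cases we obtain $O(\lambda\varrho^2)$. Finally $|\omega_j'|\les\Lambda\lambda$, so replacing $\omega_j'z_j$ by $\omega_j'Z_j$ costs $O(\lambda\varrho^2)$. This proves the bounds for $E'$.
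\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $c>0$ be a small constant, and let $\Lambda$ be large depending on $c$. Until the last line of the proof the implicit constants do not depend on $c$. Let $[0,t_*)$ be the maximal interval on which
\begin{equation}\label{boot}
\|z\|<c\varrho,\qquad\|z\|_\low<c\varrho/\Lambda,\qquad\big\||v|-|v(0)|\big\|<c\eps.
\end{equation}

We first compute the frequency shifts on this interval. For $k\in\{p,p'\}$, the second sum in $\omega_k$ is
$$
\les\Lambda^{-1}\sum_j|z_j|^2/j^2\les c^2\Lambda^{-3}\varrho^2\les c^2\lambda.
$$
Also $\eps^2M_1(p,p')=\frac52\lambda(1+O(\Lambda^{-2}))$. By the last condition in \eqref{boot},
$$
\omega_p=\tfrac52\lambda+O(c\lambda),\qquad\omega_{p'}=\tfrac{45}2\lambda+O(c\lambda).
$$
Therefore $P=\eps^{-2}V_p\ol{V_{p'}}$ satisfies
\begin{equation}\label{P}
|P|=3+O(c),\qquad i\dot P=-20\lambda P+O(c\lambda).
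\end{equation}
To compute $\omega'_{j_\pm}$ we use \eqref{M2b} for $|l|\le|j_\pm|/4$, and \eqref{M2} for the other $l$. With \eqref{apriori2} and $\|v\|^2=10\eps^2$ we obtain
$$
\omega'_{j_\pm}=-10\lambda+O(\lambda/\Lambda).
$$

Next we examine $Q'$, which vanishes on $|j|<\Lambda/10$ by \eqref{res2}. The pair $(l,l')=(p,p')$ contributes only when $\{j,j'\}=\{j_+,j_-\}$, and then $\eps^2M_2=-\lambda(1+O(\Lambda^{-1}))$. The pair $(p',p)$ does not contribute. In every other pair one index lies outside $\{p,p'\}$, where $v$ has norm at most $c\eps$. By \eqref{res2} and \eqref{M2b}, the coefficients are $O(\Lambda^{-2}|l-l'|^{-1}\la l+l'\ra^{-1})$. By part c) of Lemma~\ref{lem:sums}, these pairs contribute $O(c\lambda\|z\|)$ in $\ell^2$.

Write $Z_\pm=Z_{j_\pm}$, let $Z^\perp$ be the rest of $Z$, and let $X^2=|Z_+|^2+|Z_-|^2$. With $e=\lambda(c\|Z\|+\varrho^2)$ we have shown that
\begin{equation}\label{Zpm}
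i\dot Z_\pm=-10\lambda Z_\pm-\lambda P\,\ol{Z_\mp}+O(e),\qquad\frac d{dt}\|Z^\perp\|^2=O(e\|Z\|).
\end{equation}
In the derivative of $Z_+Z_-\ol P$ the frequency shifts in \eqref{P} and \eqref{Zpm} cancel. This is the reason for the choice of $p,p'$ and of the ratio $3:1$. Thus
$$
G={\rm Im}\big(Z_+Z_-\ol P\big)-\|Z^\perp\|^2
$$
satisfies
$$
\dot G=9\lambda X^2+O\big(c\lambda\|Z\|^2+\lambda\varrho^2\|Z\|\big),\qquad G\le2X^2-\|Z^\perp\|^2,
$$
and $G(0)\ge2\Lambda^2\varrho^4$. As long as $G\ge\Lambda^2\varrho^4$, we have $\|Z\|^2\le3X^2$ and $\varrho^2\les X/\Lambda$. For $c$ small this gives
$$
\dot G\ge8\lambda X^2\ge4\lambda G.
$$
Hence these inequalities hold on all of $[0,t_*)$. Since $G\les c^2\varrho^2$ by \eqref{boot}, we conclude that
\begin{equation}\label{time}
\lambda t_*\les\log\Lambda,\qquad\lambda\int_0^{t_*}\|z\|^2dt\les c^2\varrho^2.
\end{equation}

It remains to see which inequality in \eqref{boot} fails at $t_*$. Since $\omega_k$ and $\omega_j'$ are real, Proposition~\ref{prop:nf} and \eqref{time} give, at time $t_*$,
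\begin{gather*}
\big\||v|-|v(0)|\big\|\les\Lambda^{-5/2}\eps+\int_0^{t_*}(\|Q\|+\|E\|)\,dt\les\big(c^2+\Lambda^{-\delta/2}\log\Lambda\big)\eps,\\
\|z\|_\low\les\varrho^2\log\Lambda\le(\Lambda^{-\delta}\log\Lambda)\,\varrho/\Lambda.
\end{gather*}
For $c$ small and $\Lambda$ large, the second and third inequalities in \eqref{boot} therefore still hold at $t_*$. So $\|z(t_*)\|=c\varrho$. Since $\|Z\|^2\le3X^2$ and $\|Z-z\|\les\Lambda^{-2}\varrho^2$, this proves \eqref{goal}.
\end{proof}

\section{Appendix}

We prove Lemma~\ref{lem:sums}. For part a), define $\theta\in[1,2)$ by $1/\theta=(1+\delta)/2$. The sequence $\la\cdot\ra^{-1}$ lies in every $\ell^p$ with $p>1$. By Young's inequality, the left side is therefore $\les\|z_j/j\|_{\ell^\theta}$. By H\"older's inequality,
$$
\|z_j/j\|_{\ell^\theta}\les\|z\|_\low+\|z\|\,\|1/j\|_{\ell^{2/\delta}(|j|\ge\Lambda/10)}\les\|z\|_\low+\Lambda^{-1+\delta/2}\|z\|.
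$$

For part b), by symmetry and Minkowski's inequality it suffices to fix $l$ and to bound the $\ell^2_j$ norm of the sum over $l'$ by $\|z\|\|g\|$. For the first kernel,
$$
\sum_{l'}|z_{j-l+l'}g_{l'}|\le\|z\|\|g\|,
$$
and $\la2l-j\ra^{-1}$ is square summable in $j$. For the second kernel, Cauchy--Schwarz gives
$$
\sum_j\Big(\sum_{l'}\frac{|z_{j-l+l'}g_{l'}|}{\la2l'+j\ra}\Big)^2\les\sum_{j,l'}|z_{j-l+l'}g_{l'}|^2=\|z\|^2\|g\|^2.
$$

Part c) follows from Cauchy--Schwarz, since $|l-l'|^{-1}\la l+l'\ra^{-1}$ is square summable over the pairs $l\ne l'$.

\begin{thebibliography}{99}

\bibitem{BIT} A.~Babin, A.~Ilyin, E.~Titi, \emph{On the regularization mechanism for the periodic Korteweg--de Vries equation}, Comm. Pure Appl. Math. 64 (2011), 591--648.

\bibitem{B1} J.~Bourgain, \emph{On the Cauchy and invariant measure problem for the periodic Zakharov system}, Duke Math. J. 76 (1994), 175--202.

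\bibitem{B2} J.~Bourgain, \emph{Problems in Hamiltonian PDE's}, Geom. Funct. Anal. (2000), Special Volume, Part I, 32--56.

\bibitem{C1} X.~Chen, \emph{Infinite cascades for the defocusing cubic half-wave equation on the torus}, arXiv:2609.24930.

\bibitem{C2} X.~Chen, \emph{Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus}, arXiv:2611.24906.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.

\bibitem{CS} J.~Colliander, G.~Staffilani, \emph{Regularity bounds on Zakharov system evolutions}, arXiv:math/0203140.

\bibitem{ET} M.~B.~Erdo\u{g}an, N.~Tzirakis, \emph{Smoothing and global attractors for the Zakharov system on the torus}, Anal. PDE 6 (2013), 723--750. Theorem numbers refer to the 2012 arXiv version.

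\bibitem{GG} P.~G\'erard, S.~Grellier, \emph{The cubic Szeg\H{o} equation and Hankel operators}, Ast\'erisque 389 (2017).

\bibitem{Gi} F.~Giuliani, \emph{Transfers of energy through fast diffusion channels in some resonant PDEs on the circle}, arXiv:2009.04228.

\bibitem{GPT} B.~Gr\'ebert, \'E.~Paturel, L.~Thomann, \emph{Beating effects in cubic Schr\"odinger systems and growth of Sobolev norms}, Nonlinearity 26 (2013), 1361--1376.

\bibitem{Gr} F.~Grube, \emph{Norm inflation for the Zakharov system}, arXiv:2203.09823.

\bibitem{GP} A.~Gr\"unrock, H.~Pecher, \emph{Bounds in time for the Klein--Gordon--Schr\"odinger and the Zakharov system}, arXiv:math/0401352.

\bibitem{GK} M.~Guardia, V.~Kaloshin, \emph{Growth of Sobolev norms in the cubic defocusing nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. 17 (2015), 71--149.

\bibitem{H} Z.~Hani, \emph{Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. 211 (2014), 929--964.

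\bibitem{HPTV} Z.~Hani, B.~Pausader, N.~Tzvetkov, N.~Visciglia, \emph{Modified scattering for the cubic Schr\"odinger equation on product spaces and applications}, Forum Math. Pi 3 (2015), e4.

\bibitem{K} N.~Kobayashi, \emph{Upper bound of higher-order Sobolev norms for Zakharov system in one space dimension}, arXiv:2403.17380.

\bibitem{LMMT} B.~Langella, A.~Maspero, F.~Murgante, S.~Terracina, \emph{Transfer of energy for pure-gravity water waves with constant vorticity}, arXiv:2604.08343.

\bibitem{MM} A.~Maspero, F.~Murgante, \emph{One dimensional energy cascades in a fractional quasilinear NLS}, arXiv:2408.01097.

\bibitem{T} H.~Takaoka, \emph{Well-posedness for the Zakharov system with the periodic boundary condition}, Differential Integral Equations 12 (1999), 789--810.

\bibitem{Z} V.~E.~Zakharov, \emph{Collapse of Langmuir waves}, Soviet Phys. JETP 35 (1972), 908--914.

\end{thebibliography}

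\end{document}
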